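\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Uk}{U_q\mathfrak k}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\mult}{\mathsf m}
\newcommand{\eop}{\hfill$\square$\medskip}

\title{\bf Degenerate principal series on the Shilov boundary of an
arbitrary quantum bounded symmetric domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every irreducible bounded symmetric domain, of tube type or not, and
every $0<q<1$, we consider the two-parameter degenerate principal series of
$U_q\mathfrak g$-modules attached to the Shilov boundary. For all complex
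values of the parameters we find all submodules, all equivalences, and all
unitarizable composition factors.

This extends Bershtein's results for $U_q\mathfrak{su}_{n,n}$ to all
classical and exceptional domains, including those for which the
$U_q\mathfrak k$-types occur with multiplicities.
\end{abstract}

\section{Introduction}

This paper is concerned with the degenerate principal series
$\pi_{\alpha,\beta}$ of $U_q\mathfrak g$ attached to the Shilov boundary of
an irreducible bounded symmetric domain $\mathbb D$. For every such domain,
every $q\in(0,1)$ and all $\alpha,\beta\in\mathbb C$ we determine the
submodules of $\pi_{\alpha,\beta}$, the equivalences between these
representations, and the unitarizable composition factors.

For $q=1$ and domains of tube type these questions were answered by Johnson,
Sahi, Zhang and Lee \cite{Joh,Sahi,Zhang,Lee}. Lee and Loke \cite{LL} treated
$U(p,p')$ with $p\ne p'$, and with more general inducing data, by means of
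Gelfand--Tsetlin bases. The description of submodules by barriers in the set
of $K$-types follows Howe and Tan \cite{HT}.

In the quantum case the closest work is that of Bershtein \cite{B1}, who
studied irreducibility, equivalence and unitarizability for
$U_q\mathfrak{su}_{n,n}$ with $\alpha-\beta\in\mathbb Z$. It builds on
Vaksman's Shilov boundary and invariant integral for quantum matrix balls
\cite{Vak}. In \cite{B2} the algebra of functions on the Shilov boundary is
constructed for all domains of tube type, and the representations are
analysed for $\mathfrak{su}_{n,n}$. The case $\mathfrak{sp}_4(\mathbb R)$ was
announced in \cite{B3}. Rank one is covered by Groza, Iorgov and Klimyk
\cite{GIK}. We know of no earlier solution for the other quantum domains.

The answer is uniform. Let $r$ be the rank of $\mathbb D$ and $a,b$ its root
multiplicities. Put
\begin{gather}
N=1+b+(r-1)\tfrac a2,\qquad \beta'=-N-\alpha,\notag\\
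\Lambda=\{\,k-j\tfrac a2,\ \ -1-b-k-j\tfrac a2\ \mid\
k\in\mathbb Z_+,\ 0\le j\le r-1\}.\label{Lambda}
\end{gather}
The representation space is graded by the vertices of a graph whose edges
carry labels $c\in\Lambda$. Along an edge, $\mathfrak p^+$ acts with the
factor $1-q^{2(c-\beta)}$ and $\mathfrak p^-$ with the factor
$1-q^{2(c-\beta')}$. The zeros of these factors determine the submodules, and
the signs of their products determine unitarizability. In particular,
$\pi_{\alpha,\beta}$ is reducible exactly when $q^{2\beta}$ or $q^{2\beta'}$
lies in $q^{2\Lambda}$.

The computations of \cite{B1} use quantum minors. We use no bases. We write
the action of $\mathfrak p^\pm$ as braided commutators (cf.\ Majid
\cite{Maj}) and read the labels off the braiding. This is a quantum
counterpart of the Casimir method of \cite{BOO}, and the relations between
consecutive edges are modelled on seminormal forms \cite{LR}. Multiplicities
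are handled by Proposition \ref{loops}.

Section \ref{def} contains the definition of $\pi_{\alpha,\beta}$. Section
\ref{equi} lists the equivalences (Theorem \ref{Teq}). In Section \ref{tech}
we obtain the graph and the factors above (Proposition \ref{dec}). Section
\ref{red} describes the submodules (Theorem \ref{Tsub}). Section \ref{inter}
gives the intertwining operators and finishes the proof of Theorem \ref{Teq}.
Section \ref{unit} classifies the unitarizable composition factors (Theorem
\ref{Tun}). Three lemmas are proved in the Appendix.

\section{Definition of the degenerate principal series}\label{def}

The possible triples $(r,a,b)$ are as follows, with $r\ge2$ outside the first
family:
\[
\begin{array}{ll@{\qquad}ll}
\mathfrak{su}(r+b,r)&(r,2,b)&\mathfrak{so}(2,n),\ n\ge5&(2,n-2,0)\\
\mathfrak{sp}(2r,\mathbb R)&(r,1,0)&\mathfrak e_{6(-14)}&(2,6,4)\\
\mathfrak{so}^*(4r)&(r,4,0)&\mathfrak e_{7(-25)}&(3,8,0)\\
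\mathfrak{so}^*(4r+2)&(r,4,2)
\end{array}
\]
We have $\dim\mathbb D=rN$. Let
$\mathfrak g=\mathfrak p^-\oplus\mathfrak k\oplus\mathfrak p^+$ be the
complexified Lie algebra. Denote by $\alpha_0$ the noncompact one among the
simple roots $\alpha_i$, and normalize $(\alpha_0,\alpha_0)=2$. Let $\varpi$
be the corresponding fundamental weight and $\varpi'=-w_0\varpi$. The domain
is of tube type iff $b=0$, iff $\varpi'=\varpi$.

The Hopf algebra $U_q\mathfrak g$ has the usual generators
$E_i,F_i,K_i^{\pm1}$, with $K_iE_j=q^{(\alpha_i,\alpha_j)}E_jK_i$ and
\[
\triangle E_i=E_i\otimes1+K_i\otimes E_i,\quad
\triangle F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
\triangle K_i=K_i\otimes K_i.
\]
Its involution is $K_i^*=K_i$, $E_0^*=-K_0F_0$, and $E_i^*=K_iF_i$ for
$i\ne0$. The subalgebra $\Uk$ is generated by all generators except
$E_0,F_0$.

Finite dimensional modules of type 1 over $U_q\mathfrak g$ or $\Uk$ are
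semisimple and have the classical characters. Both categories have a braiding
$\sigma$ with the following standard properties \cite{Jan,LR}.
\begin{itemize}
\item[(B1)] For vectors of weights $\mu,\nu$ one has
$\sigma(f\otimes g)=q^{(\mu,\nu)}g\otimes f$ if $f$ is a lowest vector or $g$
is a highest vector.
\item[(B2)] On the component of highest weight $\lambda$ in a product of
simple modules of highest weights $\mu,\nu$, one has
$\sigma^2=q^{C(\lambda)-C(\mu)-C(\nu)}$. Here
$C(\lambda)=(\lambda,\lambda+2\rho)$, with $\rho$ taken for the algebra in
question.
\item[(B3)] If the tensor square of a simple module is multiplicity free,
then $\sigma$ is positive on the components of the classical symmetric square
and negative on the others.
\end{itemize}

Let $R=\bigoplus_{k,l\ge0}R_{k,l}$, where $R_{k,l}$ is the simple
$U_q\mathfrak g$-module of highest weight $k\varpi+l\varpi'$. Equip $R$ with
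the Cartan product $\mult$, normalized so that the highest vectors commute.
It is a $U_q\mathfrak g$-module algebra. It has no zero divisors, since
$\mathbb C[G]_q$ has none \cite[9.1]{Jos}. Let $s\in R_{1,0}$ be a highest
vector and $t\in R_{0,1}$ a lowest vector. They span one-dimensional
$\Uk$-modules of weights $\varpi$ and $-\varpi$.

On a product of summands of highest weights $\lambda,\lambda'$ the braiding of
$U_q\mathfrak g$ satisfies $\mult\sigma=q^{(\lambda,\lambda')}\mult$, as one
sees on highest vectors. By (B1) the lowest vectors commute, and a vector $f$
of weight $\mu$ in a summand of highest weight $\lambda$ satisfies
\begin{equation}\label{st}
tf=q^{-(\varpi',\lambda)-(\varpi,\mu)}ft,\qquad
sf=q^{(\varpi,\lambda-\mu)}fs.
\end{equation}
So we can invert $s$ and $t$. Let $V$ be the part of bidegree $(0,0)$ of the
localization:
\[
V=\bigcup_{k,l}V_{k,l},\qquad V_{k,l}=R_{k,l}(s^kt^l)^{-1}.
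\]
This is a $\Uk$-module algebra. A vector $f\in V$ of weight $\mu$ has
\emph{degree} $d=(\varpi,\mu)$, and $sfs^{-1}=tft^{-1}=q^{-d}f$.

There are antilinear bijections $*:R_{k,l}\to R_{l,k}$, unique up to scalars,
with $(\xi f)^*=S(\xi)^*f^*$. Normalize them to be multiplicative on highest
vectors, which they send to lowest vectors. By uniqueness of the Cartan
product, $*$ is then an antiautomorphism of $R$. It interchanges $\mathbb Cs$
and $\mathbb Ct$, and its square is a scalar on each $R_{k,l}$. Hence it
induces an involution of $V$.

\begin{lemma}\label{inner}
Put $z_0=(1-q^{-2})^{-1}(E_0t)t^{-1}$. For all $f\in R$,
\[
E_0f=z_0f-(K_0f)z_0,\qquad E_0^*f=z_0^*f-(K_0f)z_0^*.
\]
\end{lemma}
{\bf Proof.} Write the first relation (\ref{st}) as $tf=\epsilon ft$ and
apply $E_0$. Since $K_0t=q^{-1}t$ and $t(E_0f)=\epsilon q^{-1}(E_0f)t$, we get
\[
(1-q^{-2})(E_0f)t=\epsilon^{-1}(E_0t)f-(K_0f)(E_0t).
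\]
Multiplying by $t^{-1}$ on the right gives the first formula. The second
follows by applying $*$, because $S(E_0)^*=-E_0^*K_0^{-1}$. \eop

For $\alpha,\beta\in\mathbb C$ let $E_i,F_i,K_i$ with $i\ne0$ act in $V$ as
before, and put
\begin{equation}\label{rep}
\begin{gathered}
\pi_{\alpha,\beta}(K_0)f=q^{\alpha-\beta}K_0f,\qquad
\pi_{\alpha,\beta}(E_0)f=z_0f-q^{-2\beta}(K_0f)z_0,\\
\pi_{\alpha,\beta}(E_0^*)f=z_0^*f-q^{2\alpha}(K_0f)z_0^*.
\end{gathered}
\end{equation}
By Lemma \ref{inner},
$\pi_{k,l}(\xi)f=\bigl(\xi(fs^kt^l)\bigr)(s^kt^l)^{-1}$ for $f\in V_{k,l}$. A
defining relation of $U_q\mathfrak g$ applied to a fixed $f$ is a Laurent
polynomial in $q^\alpha,q^\beta$ which vanishes for all large integers
$\alpha,\beta$. So (\ref{rep}) defines a representation for all
$\alpha,\beta$. For $\mathfrak{su}_{n,n}$ it is the representation of
\cite{B1}. We do not require $\alpha-\beta\in\mathbb Z$; classically this
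means passing to the universal covering group.

If $b=0$, we may identify the summands $R_{k,l}$ with equal $k+l$ without
changing $V$, and $V$ is the algebra of \cite{B2}. In this case
$\delta=st^{-1}$ is a central invertible element of $V$, with
$K_0\delta=q^2\delta$ and $V_{k,l}=V_{0,k+l}\delta^{-k}$.

The $\Uk$-character of $V_{k,l}$ does not depend on $q$. For $q=1$ the algebra
$R$ is the coordinate ring of the flag variety whose real points form the
Shilov boundary $S(\mathbb D)$, and $V$ is the algebra of $K$-finite functions
on $S(\mathbb D)$. We may therefore use the following classical facts.
\begin{itemize}
\item[(F1)] (See \cite{FK}.) The algebra $A=\bigcup_lV_{0,l}$ has the
character of the symmetric algebra of $\mathfrak p^+$. It is the direct sum of
simple modules $A_\bm$ of highest weights $\sum m_j\gamma_j$, where $\bm$ runs
over Young diagrams with at most $r$ rows, and
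$V_{0,l}=\bigoplus_{m_1\le l}A_\bm$. The $\gamma_j$ are Harish-Chandra's
strongly orthogonal roots, with $\gamma_1$ the highest root. They satisfy
$(\gamma_i,\gamma_j)=2\delta_{ij}$ and
$(\rho_{\mathfrak k},\gamma_j-\gamma_{j+1})=a$.
\item[(F2)] For $a=2$ one has $S(\mathbb D)=U(N)/U(b)$. For $a\ne2$ the module
$V$ is multiplicity free. Indeed, $S(\mathbb D)$ is then a compact symmetric
space, or $SU(2r+1)/Sp(r)$, or $Spin(10)/Spin(7)$. In the last two cases its
quotient by the centre of $K$ is spherical \cite{Kr}, so the sections of each
homogeneous line bundle on that quotient are multiplicity free \cite{VK}.
\item[(F3)] Consequently the trivial module and $\mathfrak p^\pm$ occur in $V$
once. The one-dimensional submodules are the $\mathbb C\delta^k$ if $b=0$. If
$b>0$, the only one is $\mathbb C1$, since $[K,K]$ is transitive on
$S(\mathbb D)$.
\end{itemize}
We write $A_n$ for the part of $A$ of degree $n$, and $\bar A$, $\bar A_n$,
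$\bar A_\bn$ for the images of $A$, $A_n$, $A_\bn$ under $*$. Surjectivity of
the Cartan product gives $V=A\bar A$.

\section{Equivalence of the representations}\label{equi}

\begin{theorem}\label{Teq}
Two representations of the series are equivalent if and only if they are
connected by a chain of the following relations:
\begin{enumerate}
\item $\pi_{\alpha,\beta}=\pi_{\tilde\alpha,\tilde\beta}$ if
$q^{\alpha-\beta}=q^{\tilde\alpha-\tilde\beta}$ and
$q^{2\beta}=q^{2\tilde\beta}$;
\item $\pi_{\alpha,\beta}\simeq\pi_{\alpha-1,\beta+1}$ if $\mathbb D$ is of
tube type;
\item $\pi_{\alpha,\beta}\simeq\pi_{-N-\beta,-N-\alpha}$ if
$\pi_{\alpha,\beta}$ is irreducible.
\end{enumerate}
\end{theorem}
The first relation is clear from (\ref{rep}). The same formulas show that
$f\mapsto f\delta$ realizes the second. The third relation, which
interchanges $\beta$ and $\beta'$, and the completeness of the list are proved
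in Section \ref{inter}.

\section{Auxiliary statements on the structure of $\pi_{\alpha,\beta}$}
\label{tech}

From now on $\sigma$ is the braiding of $\Uk$. The letter $z$ denotes elements
of $A_1$ and $w$ elements of $\bar A_1$. For $f\in V$ put
\[
L_zf=zf,\quad M_zf=\mult\sigma(z\otimes f),\qquad
L_wf=wf,\quad M_wf=\mult\sigma^{-1}(w\otimes f).
\]
The vector $z_0$ is lowest in $A_1$ and $z_0^*$ is highest in $\bar A_1$. So
$M_{z_0}f=(K_0f)z_0$ and $M_{z_0^*}f=(K_0f)z_0^*$ by (B1). The hexagon
identity gives
\begin{equation}\label{hex}
M_z(fg)=\sum f_i\,M_{z_i}g,\qquad\text{where }
\sigma(z\otimes f)=\sum f_i\otimes z_i,
\end{equation}
and similarly for $M_w$.

Under the adjoint action $\eta\mapsto\xi_{(1)}\eta S(\xi_{(2)})$ of $\Uk$, the
elements $E_0$ and $E_0^*$ generate copies of $A_1$ and $\bar A_1$. Write the
isomorphisms as $z\mapsto\xi_z$ and $w\mapsto\xi_w$, with $\xi_{z_0}=E_0$ and
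$\xi_{z_0^*}=E_0^*$. These copies generate algebras $U_q\mathfrak p^\pm$ with
the characters of the symmetric algebras of $\mathfrak p^\pm$, and
$U_q\mathfrak g=U_q\mathfrak p^+\,U_q\mathfrak p^-\,\Uk$ \cite{Jak,KMT}. By
equivariance, (\ref{rep}) implies
\begin{equation}\label{LM}
\pi_{\alpha,\beta}(\xi_z)=L_z-q^{-2\beta}M_z,\qquad
\pi_{\alpha,\beta}(\xi_w)=L_w-q^{2\alpha}M_w.
\end{equation}
In particular $\pi_{0,l}(\xi_w)1=0$. Thus
$V_{0,l}=\pi_{0,l}(U_q\mathfrak p^+)1$, and $A_1$ generates $A$.

We have $E_0E_0^*-q^{-2}E_0^*E_0=\epsilon_0(1-K_0^2)$ with
$\epsilon_0=q^{-2}/(q-q^{-1})$. Apply this to $1\in V$ and take the constant
term in $q^{2\alpha},q^{-2\beta}$. This gives
$z_0z_0^*-q^{-2}z_0^*z_0=\epsilon_0$. The vector $z_0\otimes z_0^*$ generates
$A_1\otimes\bar A_1$. So, if $\sigma(z\otimes w)=\sum w_i\otimes z_i$, then
\begin{equation}\label{cross}
\xi_z\xi_w-\sum\xi_{w_i}\xi_{z_i}\in\Uk,\qquad
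zw-\sum w_iz_i\in\mathbb C.
\end{equation}

\medskip

A \emph{bidiagram} is a pair $x=(\bm,\bn)$ of Young diagrams with at most $r$
rows each. We regard it as a set of $|x|=|\bm|+|\bn|$ boxes. The \emph{label}
of the box $p$ in row $i$ and column $k$ is
\[
c(p)=\begin{cases}
k-1-(i-1)\frac a2,&p\in\bm,\\
-N-(k-1)+(i-1)\frac a2,&p\in\bn.
\end{cases}
\]
The set of all labels is the set $\Lambda$ of (\ref{Lambda}). Let $\ell(\bm)$
denote the number of rows, and put
\[
\ell_0=r+1+\frac{2b}a,\qquad
\cX=\{(\bm,\bn)\mid\ell(\bm)+\ell(\bn)<\ell_0\}.
\]
The number $\ell_0$ is an integer except for $\mathfrak e_{6(-14)}$, where
$\ell_0>2r$ and $\cX$ contains all bidiagrams.

Two bidiagrams which differ by one box $p$ are joined by an \emph{edge} with
label $c(p)$. A step along it is \emph{forward} if it adds a box to $\bm$ or
removes one from $\bn$, and \emph{backward} otherwise. For $\zeta\in\mathbb C$
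put
\[
\nu_\zeta(x)=\#\{p\in\bm\mid q^{2c(p)}=q^{2\zeta}\}
-\#\{p\in\bn\mid q^{2c(p)}=q^{2\zeta}\}.
\]
A forward step with label $c$ increases $\nu_c$ by one and does not change
$\nu_{c'}$ for the other labels $c'$.

For distinct removable boxes $p,p'$ of one Young diagram we have
\begin{equation}\label{gap1}
|c(p)-c(p')|\ge1+\tfrac a2.
\end{equation}
For a box $p=(i,k)$ of $\bm$ and a box $p'=(j,l)$ of $\bn$ we have
\begin{equation}\label{gap2}
c(p)-c(p')=k+l-1+(\ell_0-i-j)\tfrac a2.
\end{equation}

The weights of $A_1$ have multiplicity one, and the $\gamma_j$ are the only
ones among them in $\sum\mathbb Z\gamma_j$. So $A_1\otimes A_\bm$ is
multiplicity free, and it can share with $A$ only constituents $A_{\bm+p}$. By
(B2) and (F1), $\sigma^2=q^{4c(p)}$ on such a constituent. By (B3), on
$A_1\otimes A_1$ we have
\begin{equation}\label{eig}
\sigma=q^2\text{ on }A_{(2)},\qquad\sigma=q^{-a}\text{ on }A_{(1,1)},\qquad
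\sigma<0\text{ on }\ker\mult.
\end{equation}

\begin{lemma}\label{hol}
The components $L^p,M^p:A_1\otimes A_\bm\to A_{\bm+p}$ of $L,M$ satisfy
$L^p\ne0$ and $M^p=q^{2c(p)}L^p$. For each $f\in A_\bm$ there is
$\eta\in U_q\mathfrak p^+$ of degree $|\bm|$ such that for all $\alpha,\beta$
\[
\pi_{\alpha,\beta}(\eta)1=\prod_{p\in\bm}(1-q^{2(c(p)-\beta)})\,f.
\]
The same holds for $\bar A_\bn$ and $U_q\mathfrak p^-$, with
$M^p=q^{2(N+c(p))}L^p$ and with $\beta'$ in place of $\beta$.
\end{lemma}
The product is a $q$-analogue of the Pochhammer symbol of \cite{FK}; for
$\mathfrak{su}_{n,n}$ see \cite{SZ}.

Let $\int:V\to\mathbb C$ be the $\Uk$-invariant projection onto the constants.
\begin{lemma}\label{trace}
For all $z\in A_1$ and $f\in V$ one has $\int L_zf=q^{2N}\int M_zf$.
\end{lemma}
For $\mathfrak{su}_{n,n}$ this is equivalent to the invariance of the integral
in \cite{Vak}. Both lemmas are proved in the Appendix.

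The form $\langle f,g\rangle=\int g^*f$ is Hermitian and $\Uk$-invariant, and
$L_{z^*}$ is adjoint to $L_z$. Lemma \ref{trace} says that
$\int z_0h=q^{2N-2}\int hz_0$. Therefore
\begin{equation}\label{Madj}
\langle M_{z_0}f,g\rangle=q^{2-2N}\langle K_0f,gz_0^*\rangle
=q^{-2N}\langle f,M_{z_0^*}g\rangle.
\end{equation}
It follows that for all $\eta\in U_q\mathfrak g$
\begin{equation}\label{dual}
\langle\pi_{\alpha,\beta}(\eta)f,g\rangle=
\langle f,\pi_{-N-\bar\beta,-N-\bar\alpha}(\eta^*)g\rangle.
\end{equation}

By (\ref{cross}), the spaces $V_{\le n}=\sum_{i+j\le n}A_i\bar A_j$ form an
algebra filtration of $V$. Let $\cH^n=V_{\le n}\cap V_{\le n-1}^\perp$. For a
bidiagram $x$ with $|x|=n$ put
\[
\cH_x=\cH^n\cap(A_\bm\bar A_\bn+V_{\le n-1}).
\]

\begin{proposition}\label{dec}
\begin{enumerate}
\item The form $\langle\cdot,\cdot\rangle$ is positive definite, and
$V=\bigoplus_{x\in\cX}\cH_x$ is an orthogonal sum. Different summands have no
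simple $\Uk$-constituent in common.
\item The operators $L_z,M_z$ have components $\cH_x\to\cH_y$ only for forward
steps $x\to y$, and $L_w,M_w$ only for backward steps. Along an edge with
label $c$,
\begin{equation}\label{main}
\pi_{\alpha,\beta}(\xi_z)=(1-q^{2(c-\beta)})L_z,\qquad
\pi_{\alpha,\beta}(\xi_w)=(1-q^{2(c-\beta')})L_w.
\end{equation}
\item Let $\cZ(y,x)$ be the span of the components $\cH_x\to\cH_y$ of all
$L_z$ and $L_w$. Then $\cZ(y,x)^*=\cZ(x,y)$ and $\cZ(x+p,x)\cH_x=\cH_{x+p}$.
\end{enumerate}
\end{proposition}
{\bf Proof.} {\it Leading terms.} Write $\equiv$ for equality modulo terms of
lower filtration. Let $f\in A$ and $g\in\bar A$ be homogeneous. By
(\ref{cross}) and the hexagon identities, $fg\equiv\mult\sigma(f\otimes g)$.
Together with (\ref{hex}) this gives
\begin{equation}\label{lead}
A_\bm\bar A_\bn\equiv\bar A_\bn A_\bm,\qquad
M_z(fg)\equiv(M_zf)g,\qquad M_w(gf)\equiv(M_wg)f.
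\end{equation}
By Lemma \ref{hol}, for each $f\in A_\bm\bar A_\bn$ there is thus a
combination $\eta$ of words of length $|x|$ in the $\xi_z,\xi_w$ such that for
all $\alpha,\beta$
\begin{equation}\label{word}
\pi_{\alpha,\beta}(\eta)1\equiv
\prod_{p\in\bm}(1-q^{2(c(p)-\beta)})\prod_{p\in\bn}(1-q^{2(c(p)-\beta')})\,f.
\end{equation}

{\it Orthogonality.} Fix $n$ and integers $k,l\ge n$, so that
$V_{\le n}\subset V_{k,l}$. Put $\pi=\pi_{k,l}$ and $\pi'=\pi_{-N-l,-N-k}$.
Their pairs $(\beta,\beta')$ are $(l,-N-k)$ and $(-N-k,l)$. All labels in a
bidiagram with at most $n$ boxes satisfy $-N-k<c<l$. So by (\ref{word}), for
$i\le n$ the words of length at most $i$ applied to $1$ span $V_{\le i}$, both
for $\pi$ and for $\pi'$.

The module $V_{k,l}\simeq R_{k,l}$ has a scalar product invariant for the
compact real form. Multiply it by $(-1)^d$ in degree $d$. We obtain a
Hermitian form $(\cdot,\cdot)$ invariant for our involution, which we
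normalize by $(f,1)=\int f$. By (\ref{dual}),
\begin{equation}\label{two}
(\pi(\eta)1,g)=(1,\pi(\eta^*)g)=\langle1,\pi(\eta^*)g\rangle
=\langle\pi'(\eta)1,g\rangle,\qquad g\in V_{k,l}.
\end{equation}
Hence $\cH^n$ is also the orthogonal complement of $V_{\le n-1}$ in
$V_{\le n}$ for $(\cdot,\cdot)$. This form is nondegenerate on every graded
subspace. Therefore $V_{\le n}=\cH^n\oplus V_{\le n-1}$ and
$\cH^n=\sum_{|x|=n}\cH_x$. All degrees in $\cH^n$ have the parity of $n$, so
$(-1)^n(\cdot,\cdot)$ is positive definite there.

For $f\in\cH_x$ and $g\in\cH^n$, formulas (\ref{word}) and (\ref{two}) give
\[
(f,g)=\psi_x\langle f,g\rangle,\qquad
\psi_x=\prod_{c\in\Lambda}
\left(\frac{1-q^{2(c+N+k)}}{1-q^{2(c-l)}}\right)^{\nu_c(x)}.
\]
The number $\psi_x$ is real and has sign $(-1)^n$. Both forms are Hermitian,
so $\cH_x\perp\cH_y$ if $\psi_x\ne\psi_y$. This proves that
$\langle\cdot,\cdot\rangle$ is positive definite.

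Varying $k,l$, we see that $\cH_x\perp\cH_y$ unless $\nu_c(x)=\nu_c(y)$ for
all $c$. If $\ell(\bm)+\ell(\bn)\le\ell_0$, then $\bm$ and $\bn$ have no
common label, by (\ref{gap2}). The $\nu_c(x)$ then determine the multisets of
labels of $\bm$ and of $\bn$. These determine $x$: the extreme label gives the
first row, and so on. So the spaces $\cH_x$ with
$\ell(\bm)+\ell(\bn)\le\ell_0$ are pairwise orthogonal.

{\it Edges.} By adjointness, (\ref{Madj}) and parity, the operators $L$ and
$M$ map $\cH^n$ to $\cH^{n+1}\oplus\cH^{n-1}$. Lemma \ref{hol} and
(\ref{lead}) show that $\cH_x=0$ implies $\cH_{x+p}=0$.

Suppose that the $\cH_x$ with $|x|\le n+1$ are pairwise orthogonal. Lemma
\ref{hol} and (\ref{lead}) describe the components $\cH^n\to\cH^{n+1}$. They
give assertion 3, and they give $M_z=q^{2c}L_z$ and $M_w=q^{2(N+c)}L_w$ for
the steps which add a box. Taking adjoints by (\ref{Madj}) and using
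equivariance, we get the same two equalities for the steps which remove a box.
With (\ref{LM}) this is (\ref{main}).

In particular, these statements hold for all steps between bidiagrams with at
most $\ell_0$ boxes. In the Appendix we deduce from this the first part of the
next lemma.
\begin{lemma}\label{van}
{\rm(i)} If $x=((1^i),(1^j))$ is a bidiagram with $i+j=\ell_0$, then
$\cH_x=0$. {\rm(ii)} For different $x\in\cX$ the modules $\cH_x$ have no
common constituent.
\end{lemma}
Every bidiagram outside $\cX$ contains one as in (i). So $\cH_x=0$ for
$x\notin\cX$, and the orthogonality and the edge formulas hold without
restriction on $|x|$. Part (ii), whose proof uses this conclusion, gives the
remaining assertion. \eop

Suppose that two forward steps through boxes $p,p'$ can be made in either
order. Let $P(z\otimes z')$ be the component of $L_zL_{z'}$ along the path
which uses $p$ first, and $P'(z\otimes z')$ its component along the other
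path. Formula (\ref{hex}) with $f\in A_1$ gives
\begin{equation}\label{hecke}
P\circ(q^{2c(p')}-q^{2c(p)}\sigma)+P'\circ(q^{2c(p)}-q^{2c(p')}\sigma)=0.
\end{equation}

\begin{lemma}\label{square}
Let $x_1,x_2,x_3,x_4\in\cX$ be the consecutive vertices of a cycle of length
four. If $x_2$ is not the largest of them, then
\[
\cZ(x_3,x_2)\cZ(x_2,x_1)\subset\cZ(x_3,x_4)\cZ(x_4,x_1).
\]
\end{lemma}
{\bf Proof.} If one step of $x_1\to x_2\to x_3$ is forward and the other is
backward, the two spaces coincide by the second relation (\ref{cross}) and the
invertibility of $\sigma$. The case of two backward steps reduces to that of
two forward steps by taking adjoints.

Let the steps be forward, through $p$ and then $p'$. By (\ref{hecke}) and
(\ref{eig}) it suffices to show that $c(p')-c(p)\notin\{1,-\frac a2\}$. If
both boxes belong to the same Young diagram, this is (\ref{gap1}). Otherwise,
since $x_2$ is not the largest vertex, $p$ is removed from $\bn$ and $p'$ is
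added to $\bm$. As $x_4\in\cX$ contains both boxes, (\ref{gap2}) gives
$c(p')-c(p)>1$. \eop

The module $\cH_x$ need not be simple or multiplicity free. The next statement
replaces these properties.

\begin{proposition}\label{loops}
Let $x\in\cX$. Then $\cH_x\ne0$. Let $W\subset\cH_x$ be a nonzero
$\Uk$-submodule which is stable under the loops $\cZ(x,y)\cZ(y,x)$ for all
neighbours $y\in\cX$ of $x$, with at most two exceptions. Then $W=\cH_x$.
\end{proposition}
{\bf Proof.} Note that $\cH_{(\bm,\emptyset)}=A_\bm$ and
$\cH_{(\emptyset,\bn)}=\bar A_\bn$, by their degrees. We claim that
$\cZ(x-p,x)\cH_x=\cH_{x-p}$ for each removable box $p$ of $\bn$. This implies
$\cH_x\ne0$ by induction on $|\bn|$.

We prove the claim by induction on $|\bm|$. For $\bm=\emptyset$ the target is
simple and $\cZ(x-p,x)=\cZ(x,x-p)^*\ne0$. Otherwise let $p'$ be a removable
box of $\bm$. The path $x-p'\to x-p'-p\to x-p$ is surjective, by induction and
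Proposition \ref{dec}(3). By Lemma \ref{square} so is the path through $x$.
This proves the claim.

Next we remove the exceptions. The edges at $x$ have distinct labels. Indeed,
of two boxes on the same side with equal labels, one lies strictly to the
south-east of the other, so they cannot both be addable or removable. Two
boxes on different sides, each addable or removable within $\cX$, lie in rows
$i,j$ with $i+j\le\ell_0$, and (\ref{gap2}) applies.

Now take the component $\cH_x\to\cH_x$ of the first relation (\ref{cross}). By
(\ref{main}), for all $\beta,\beta'$ the operator
\[
\sum_{e}(1-q^{2(c_e-\beta)})(1-q^{2(c_e-\beta')})\,O_e(z\otimes w)
\]
lies in the image of $\Uk$. Here $e$ runs over the edges at $x$, and the
operators $O_e(z\otimes w)$ are independent of $\beta,\beta'$ and span the
loops along $e$. Take $\beta$ equal to the label of one exceptional edge and
$\beta'$ generic. We see that the loops along the other exceptional edge
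preserve $W$. By symmetry, $W$ is stable under all loops.

Finally we use induction on $|\bm|$. If $\bm=\emptyset$, then $\cH_x$ is
simple. Otherwise let $p$ be a removable box of $\bm$, and put $x'=x-p$ and
$W'=\cZ(x',x)W$. This is a $\Uk$-submodule. It is nonzero, because $W$ is not
orthogonal to $\cZ(x,x')\cH_{x'}=\cH_x$. We have $\cZ(x,x')W'\subset W$, so
$W'$ is stable under the loops along $p$.

Let $y'=x'\pm p'\in\cX$ be another neighbour of $x'$, and suppose that
$y=x\pm p'$ also belongs to $\cX$. Two applications of Lemma \ref{square} give
\begin{align*}
\cZ(x',y')\cZ(y',x')\cZ(x',x)&\subset\cZ(x',y')\cZ(y',y)\cZ(y,x)\\
&\subset\cZ(x',x)\cZ(x,y)\cZ(y,x).
\end{align*}
So $W'$ is stable under the loops along $p'$.

The supposition can fail for three boxes $p'$: the box above $p$, the box to
the left of $p$, and the box starting a new row of $\bn$. The last case
requires $p$ to be in the first column, which excludes the second. So there
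are at most two exceptions, and $W'=\cH_{x'}$ by induction. Hence
$W\supset\cZ(x,x')\cH_{x'}=\cH_x$. \eop

In particular, $\cZ(y,x)\ne0$ for all neighbours $x,y\in\cX$. By equivariance,
$L_{z_0}$ has a nonzero component along every forward step in $\cX$.

\section{Reducibility of $\pi_{\alpha,\beta}$}\label{red}

Fix $\alpha,\beta$. The nonempty sets
\[
X_{ij}=\{x\in\cX\mid\nu_\beta(x)=i,\ \nu_{\beta'}(x)=j\}
\]
will be called \emph{cells}. There are finitely many, since $|i|,|j|\le r$.
Put $V[X]=\bigoplus_{x\in X}\cH_x$, and write $X_{i'j'}\preceq X_{ij}$ if
$i'\le i$ and $j'\ge j$.

The boxes with a given label on one side form a chain, and no $x\in\cX$ has
equal labels on both sides. Hence $\nu_c(x)$ determines which boxes with label
$c$ belong to $x$. Call a box, or an edge, \emph{critical} if its label
satisfies $q^{2c}\in\{q^{2\beta},q^{2\beta'}\}$. A cell $X$ thus consists of
all $x\in\cX$ with a prescribed set of critical boxes. Let $[p]$ denote the
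rectangle with south-east corner $p$. Then $X$ has a least element $x_X$, the
union of the rectangles $[p]$ over these critical boxes.

\begin{theorem}\label{Tsub}
The submodules of $\pi_{\alpha,\beta}$ are exactly the sums
$\bigoplus_{X\in J}V[X]$, where $J$ is a set of cells closed downwards under
$\preceq$. The composition factors are realized in the spaces $V[X]$, one for
each cell, and are pairwise non-isomorphic.
\end{theorem}
{\bf Proof.} Call a step \emph{open} if its factor in (\ref{main}) is nonzero.
The open steps are exactly those which neither increase $\nu_\beta$ nor
decrease $\nu_{\beta'}$. So the listed sums are submodules.

Let $W$ be any submodule. By Proposition \ref{dec}(1) it is the sum of the
spaces $W_x=W\cap\cH_x$. Hence $\cZ(y,x)W_x\subset W_y$ for every open step
$x\to y$. The edges at $x$ have distinct labels, so at most two of them are
critical, and the others are open in both directions. By Proposition
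\ref{loops}, each $W_x$ is $0$ or $\cH_x$. Since $\cZ(y,x)\ne0$, the equality
$W_x=\cH_x$ propagates along open steps.

Suppose that $\nu_\beta(y)\le\nu_\beta(x)$ and
$\nu_{\beta'}(y)\ge\nu_{\beta'}(x)$. Pass from $x$ to $x\cap y$ by removing
boxes, and then to $y$ by adding boxes. This path stays in $\cX$. By the
description of the boxes with a given label, each $\nu_c$ is monotone along
it. So all its steps are open, and $W_x=\cH_x$ implies $W_y=\cH_y$. Thus $W$
is one of the listed sums. The last assertion follows from Proposition
\ref{dec}(1). \eop

Every element of $\Lambda$ is the label of an edge of $\cX$. This gives the
following criterion.
\begin{corollary}\label{irr}
The representation $\pi_{\alpha,\beta}$ is irreducible if and only if neither
$q^{2\beta}$ nor $q^{2\beta'}$ belongs to $q^{2\Lambda}$.
\end{corollary}
Explicitly, $\Lambda=\frac12\mathbb Z$ if $a$ is odd,
$\Lambda=\mathbb Z\setminus\{-b,\dots,-r\}$ for $\mathfrak{su}(r+b,r)$ with
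$b\ge r$, and $\Lambda=\mathbb Z\setminus\{-4\}$ for $\mathfrak e_{6(-14)}$.
In all other cases $\Lambda=\mathbb Z$.

\section{Intertwining operators}\label{inter}

Put $u=q^{-2\beta}$ and $u'=q^{-2\beta'}$, so that
$uu'=q^{2N}(q^{\alpha-\beta})^2$.

Suppose that $\pi_{\alpha,\beta}$ is irreducible. By Corollary \ref{irr} the
numbers
\begin{equation}\label{intop}
a_x=\prod_{p\in\bm}\frac{1-u'q^{2c(p)}}{1-uq^{2c(p)}}\
\prod_{p\in\bn}\frac{1-uq^{2c(p)}}{1-u'q^{2c(p)}}
\end{equation}
are finite and nonzero. For a forward step $x\to y$ with label $c$ they
satisfy $a_y(1-uq^{2c})=a_x(1-u'q^{2c})$. By (\ref{main}), the operator equal
to $a_x$ on $\cH_x$ intertwines $\pi_{\alpha,\beta}$ with
$\pi_{-N-\beta,-N-\alpha}$. This is the third relation of Theorem \ref{Teq}.

\medskip

{\bf End of the proof of Theorem \ref{Teq}.} Let $\Phi$ be an equivalence
between $\pi_{\alpha,\beta}$ and $\pi_{\tilde\alpha,\tilde\beta}$. The vector
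$\Phi(1)$ spans a one-dimensional $\Uk$-module. By (F3) and the second
relation we may assume that $\Phi(1)=1$. Then
$q^{\alpha-\beta}=q^{\tilde\alpha-\tilde\beta}$, so $uu'=\tilde u\tilde u'$.
Moreover, $\Phi$ commutes with $\Uk$ and hence preserves $\int$ and every
$\cH_x$.

By (\ref{main}),
$\int\pi_{\alpha,\beta}(E_0^*E_0)1=(1-u)(1-u')\langle z_0,z_0\rangle$.
Therefore $\{\tilde u,\tilde u'\}=\{u,u'\}$. If $\tilde u=u$, we have the
first relation.

Otherwise $\tilde u=u'\ne u$. Along a critical edge, $E_0$ would have a zero
component in exactly one of the two representations, which is impossible. So
$\pi_{\alpha,\beta}$ is irreducible, and the third and first relations apply.
\eop

\section{Unitarizable representations of the degenerate principal series}
\label{unit}

A module is \emph{unitarizable} if it has a positive definite Hermitian form
with $(\eta f,g)=(f,\eta^*g)$ for all $\eta\in U_q\mathfrak g$. We keep the
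notation $u=q^{-2\beta}$, $u'=q^{-2\beta'}$.

\begin{theorem}\label{Tun}
\begin{enumerate}
\item An irreducible $\pi_{\alpha,\beta}$ is unitarizable if and only if it
belongs to one of the following series.
\begin{itemize}
\item The principal series: $u'=\bar u$.
\item The complementary series: $u,u'>0$, and $\operatorname{Re}\beta$,
$\operatorname{Re}\beta'$ lie in the same component of
$\mathbb R\setminus\Lambda$.
\item The strange series: $u,u'<0$.
\end{itemize}
\item Let $\pi_{\alpha,\beta}$ be reducible. The composition factor $V[X]$ is
unitarizable if and only if $u,u'>0$ and $x_X\cup[p]\notin X$ for each of the
finitely many boxes $p\notin x_X$ whose labels lie strictly between
$\operatorname{Re}\beta$ and $\operatorname{Re}\beta'$.
\end{enumerate}
\end{theorem}
{\bf Proof.} Let $\Lambda_X$ be the set of labels of edges with both ends in
the cell $X$. These edges are not critical. We show that $V[X]$ is
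unitarizable if and only if
\begin{equation}\label{pos}
uu'>0\quad\text{and}\quad(1-uq^{2c})(1-u'q^{2c})>0
\quad\text{for all }c\in\Lambda_X.
\end{equation}

Suppose that an invariant scalar product exists. The eigenvalues of $K_0$ are
real, so $q^{\alpha-\beta}\in\mathbb R$, which means $uu'>0$. The $\cH_x$ are
orthogonal by Proposition \ref{dec}(1). On $\cH_x$ the product equals
$\langle h_xf,g\rangle$ for a positive definite operator $h_x$.

Let $x\to y$ be a forward step in $X$ with label $c$, and let $Z\ne0$ be the
corresponding component of $L_{z_0}$. By (\ref{main}), invariance under $E_0$
means that
\begin{equation}\label{inv}
(1-uq^{2c})\,h_yZ=(1-\bar u'q^{2c})\,Zh_x.
\end{equation}
Multiply by $Z^*$ and take traces. Both $\operatorname{tr}(Z^*h_yZ)$ and
$\operatorname{tr}(Zh_xZ^*)$ are positive, which gives (\ref{pos}).

Conversely, under (\ref{pos}) the scalars
\[
h_x=\prod_{c\in\Lambda_X}
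\left(\frac{1-\bar u'q^{2c}}{1-uq^{2c}}\right)^{\nu_c(x)}
\]
are positive and satisfy (\ref{inv}). Since $q^{\alpha-\beta}$ is real, they
define an invariant scalar product.

In the irreducible case $\Lambda_X=\Lambda$, and (\ref{pos}) forces $u+u'$ to
be real. So either $u'=\bar u$, or $u,u'$ are real and of the same sign. If
$u'=\bar u$ or both are negative, (\ref{pos}) holds. If both are positive, it
says that no label lies between $\operatorname{Re}\beta$ and
$\operatorname{Re}\beta'$. This proves assertion 1.

In the reducible case one of $u,u'$ is positive. So (\ref{pos}) says that both
are positive and that no element of $\Lambda_X$ lies strictly between
$\operatorname{Re}\beta$ and $\operatorname{Re}\beta'$. A bidiagram lying
between two elements of $X$ belongs to $X$. Hence a box $p$ gives an edge
inside $X$ exactly when $p\notin x_X$ and $x_X\cup[p]\in X$. This proves
assertion 2. \eop

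{\it Example 1.} The gaps in $\Lambda$ give complementary series longer than
any in the tube case. One can take any real $\beta,\beta'\in(-b-1,1-r)$ for
$\mathfrak{su}(r+b,r)$ with $b\ge r$, and any real $\beta,\beta'\in(-5,-3)$
for $\mathfrak e_{6(-14)}$.

\medskip

{\it Example 2.} Let $b=0$. Identify $x\in\cX$ with the non-increasing
sequence $\bk=(m_1,m_2,\dots,-n_2,-n_1)\in\mathbb Z^r$. The step which
increases $k_j$ has label $y_j=k_j-(j-1)\frac a2$.

Suppose that $a$ is even and $\alpha,\beta\in\mathbb Z$, and let
$\beta_-\le\beta_+$ be the numbers $\beta,\beta'$ in increasing order. A cell
is specified by the numbers of the $y_j$ in $(-\infty,\beta_-]$,
$(\beta_-,\beta_+]$ and $(\beta_+,\infty)$. Let $h$ be the middle number. The
factor is unitarizable exactly when the middle $y_j$ cannot move, that is,
when
\[
h=0\qquad\text{or}\qquad|\alpha+\beta+N|=1+(h-1)\tfrac a2.
\]
For $\mathfrak{su}_{n,n}$ and $2-n\le\alpha+\beta\le0$ this gives
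$1-\alpha-\beta$ simple submodules, all unitarizable. Case 1 in Sections 5 and
7 of \cite{B1} has to be amended accordingly in that range.

\section{Appendix}

{\bf Proof of Lemma \ref{hol}.} By (\ref{LM}), the assignment
$\xi_z\mapsto L_z-uM_z$ defines a representation $\tau_u$ of
$U_q\mathfrak p^+$ in $A$ for $u\ne0$. It is polynomial in $u$, so $u=0$ is
allowed as well. The map $\eta\mapsto\tau_0(\eta)1$ is an equivariant algebra
homomorphism onto $A$. It is an isomorphism, because the characters agree.

Under this identification the equivariant map $\eta\mapsto\tau_u(\eta)1$ acts
on $A_\bm$ by a polynomial $\phi_\bm(u)$ of degree at most $|\bm|$. We have
$\phi_\bm(0)=1$ and
\[
\phi_{\bm+p}(u)L^p=\phi_\bm(u)(L^p-uM^p).
\]
So $L^p=0$ implies $M^p=0$. Call the edge \emph{live} if $L^p\ne0$. In that
case $M^p=\kappa L^p$ for some $\kappa$, and
$\phi_{\bm+p}=(1-\kappa u)\phi_\bm$. Every nonempty diagram is the end of a
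live edge, since $A_1$ generates $A$. We must show that all edges are live and
that $\kappa=q^{2c(p)}$.

Let $T$ act on $A_\bm$ by the coefficient $T_\bm$ of $(-u)^{|\bm|}$ in
$\phi_\bm$. Then $T(zf)=\mult\sigma(z\otimes Tf)$. The product $\mult\sigma$
is associative, so $T\mult=\mult\sigma(T\otimes T)$ and
$T^2\mult=\mult\sigma^2(T^2\otimes T^2)$. On a live edge this reads
$T_{\bm+p}^2=q^{4c(p)}T_\bm^2$. Thus all $T_\bm$ are nonzero, and
$\kappa=T_{\bm+p}/T_\bm=\pm q^{2c(p)}$.

We now use induction on the size of the end $\bk$ of the edge. For $|\bk|=1$
we have $L_z1=M_z1=z$. Let $|\bk|\ge2$, and take a live edge $\bk-p\to\bk$
with constant $\kappa$. Let $p'$ be a removable box of $\bk-p$.

Suppose that adding $p'$ and then $p$ is the only live path from $\bk-p-p'$ to
$\bk$. The component $P$ of $L_zL_{z'}$ along it is nonzero and depends only
on $zz'$. By (\ref{hex}), $P\circ(\kappa-q^{2c(p')}\sigma)=0$. So (\ref{eig})
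gives
\begin{equation}\label{ratio}
\kappa q^{-2c(p')}\in\{q^2,q^{-a}\}.
\end{equation}
If $\bk$ is a rectangle, the supposition holds, and $\kappa>0$ as required.

Otherwise let $p'$ be any other removable box of $\bk$. Then (\ref{ratio})
contradicts (\ref{gap1}), so the edge $\bk-p'\to\bk$ is live too. Computing
along the two paths, we see that
$\phi_\bk/\phi_{\bk-p-p'}=(1-q^{2c(p')}u)(1-\kappa u)$ is divisible by
$1-q^{2c(p)}u$. Hence $\kappa=q^{2c(p)}$. This proves the assertions about
$A$.

For $g=K_0^{-1}f^*$ we have $(M_{z_0}f)^*=L_{z_0^*}g$ and
$(L_{z_0}f)^*=M_{z_0^*}g$. This gives the assertion about $L^p,M^p$ for
$\bar A$. The product formula follows as above, with $U_q\mathfrak p^-$ in
place of $U_q\mathfrak p^+$. \eop

{\bf Proof of Lemma \ref{trace}.} The invariant vector of
$R_{0,1}\otimes R_{1,0}$ has the form $t\otimes s+\sum f_it\otimes g_i$, with
$f_i\in A$ of positive degree. Its image in $R_{1,1}$ is zero, so $1\in A_1V$.
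The product in the other order gives $1\in VA_1$. Thus $\int\circ L$ and
$\int\circ M$ are nonzero invariant functionals on $A_1\otimes V$. By (F3),
$\int\circ L=u_0\int\circ M$ for some $u_0\ne0$. The relation
$z_0z_0^*-q^{-2}z_0^*z_0=\epsilon_0\ne0$ shows that $u_0\ne1$.

Let $b=0$. Then $\delta$ spans $A_{(1^r)}$ and
$\bar A_1=A_{(1^{r-1})}\delta^{-1}$. Since
$M_{z_0}(f\delta^{-1})=q^{-2}(M_{z_0}f)\delta^{-1}$, Lemma \ref{hol} gives
$u_0^{-1}=q^{-2-(r-1)a}=q^{-2N}$.

Let $b>0$, and choose $\beta$ with $q^{-2\beta}=u_0$. Then $\int$ vanishes on
the image of $\pi_{\beta,\beta}(E_0)$. It also vanishes on the image of
$\pi_{\beta,\beta}(E_0^*)$. Indeed, by (F3) it suffices to check this on
$z_0$, where it is the equality $\int z_0z_0^*=u_0q^{-2}\int z_0^*z_0$. So the
trivial module is a quotient of $\pi_{\beta,\beta}$.

For each representation $F$ of the adjoint group there is a central element of
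$U_q\mathfrak g$ which acts on the simple module of highest weight $\lambda$
by $\sum_\mu\dim F_\mu\,q^{2(\lambda+\rho,\mu)}$ \cite[Ch.~6]{Jan}. By
interpolation from large integers, it acts in $\pi_{\alpha,\beta}$ by the same
formula with $\lambda=\alpha\varpi+\beta\varpi'$.

Take $\lambda=\beta(\varpi+\varpi')$. The homomorphisms
$\mu\mapsto q^{2(\lambda+\rho,\mu)}$ and $\mu\mapsto q^{2(\rho,\mu)}$ of the
root lattice are points of the adjoint torus at which all characters agree. So
they are conjugate under the Weyl group. In particular the first one has
positive values. Since $(\varpi+\varpi',\alpha_0)=1$, we get $u_0>0$, and we
may take $\beta$ real.

Then $\lambda+\rho$ is conjugate to $\rho$, so $(\lambda,\lambda+2\rho)=0$. By
(F1) with $l=1$ we have $\varpi+\varpi'=\sum\gamma_j$. Also
$(2\rho,\varpi)=(2\rho,\varpi')=rN$. Hence $2r\beta(\beta+N)=0$. As $u_0\ne1$,
we conclude that $\beta=-N$. \eop

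{\bf Proof of Lemma \ref{van}.} For $a\ne2$, part (ii) follows from
orthogonality and (F2). We consider three cases.

{\it Case $a=1$.} Here $b=0$ and $\ell_0=r+1$. By (F1), the highest vectors of
$V_{1,1}=V_{0,2}\delta^{-1}$ are the products $v_iv_{r-j}\delta^{-1}$ with
$i+j\le r$, where $v_i$ is the highest vector of $A_{(1^i)}$. The element
$v_{r-j}\delta^{-1}$ lies in $V_{1,0}$ and has degree $-j$, so it lies in
$\bar A_j$. Therefore $V_{1,1}\subset V_{\le r}$. This proves (i), since
$A_{(1^i)}\bar A_{(1^j)}\subset V_{1,1}$ for all $i,j$.

{\it Case $a>2$.} Let $p'$ and $p$ be the last boxes of $\bm=(1^i)$ and
$\bn=(1^j)$, respectively. By (\ref{gap2}), $c(p')-c(p)=1$. There are two
forward paths from $x-p'$ to $x-p$. Let $P$ correspond to the one through
$x-p-p'$, and $P'$ to the one through $x$. All these bidiagrams have at most
$\ell_0$ boxes, so (\ref{hecke}) is available. It reads
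\begin{equation}\label{PP}
P\circ(q^2-\sigma)=P'\circ(q^2\sigma-1).
\end{equation}

Let $\{z_\mu\}$ be an orthonormal basis of $A_1$. The element
$\sum z_\mu z_\mu^*$ is invariant, hence constant. So the component
$\cH_x\to\cH_{x-p-p'}$ of $\sum L_{z_\mu}L_{z_\mu^*}$, which passes through
$\cH_{x-p'}$, is zero. It follows that
\[
\sum_\theta P(\theta)P'(\theta)^*=0,
\]
where $\theta$ runs over the basis $z_\mu\otimes z_{\mu'}$. The same then
holds for every orthonormal basis of $A_1\otimes A_1$. Choose one consisting
of eigenvectors of $\sigma$.

For the eigenvalue $q^2$, relation (\ref{PP}) gives $P'(\theta)=0$. For any
other eigenvalue $\lambda$ it gives
\[
P(\theta)=\frac{q^2\lambda-1}{q^2-\lambda}\,P'(\theta).
\]
By (\ref{eig}), either $\lambda<0$ or $\lambda=q^{-a}>q^{-2}$. In both cases
the fraction is negative. Hence $P'=0$. The first step of $P'$ is onto
$\cH_x$, so $\cZ(x-p,x)=0$. Thus $\cH_x=\cZ(x,x-p)\cH_{x-p}=0$.

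{\it Case $a=2$.} Here $\ell_0=N+1$. We regard $V$ as a module algebra over
$U_q\mathfrak{gl}_N\otimes U_q\mathfrak{gl}_r$, with
$A_1=\mathbb C^N\otimes(\mathbb C^r)^*$. Let $D$ be the double braiding of the
factor $U_q\mathfrak{gl}_N$. By (B2), on the product of $\mathbb C^N$ with the
module of highest weight $\lambda$, it acts on the component $\lambda+e_i$ by
$q^{2(\lambda_i-i+1)}$. We claim that $M=L\circ D$ on $A_1\otimes V$.

The claim says that $\mult\sigma D^{-1}(z\otimes f)=zf$ for all $z$ and $f$.
Since $\sigma D^{-1}$ is again a braiding, the $f$ with this property form a
subalgebra. So it suffices to take $f$ in $A_1$ or $\bar A_1$. On
$A_1\otimes A_1$ the claim follows from (\ref{eig}).

On $A_1\otimes\bar A_1$ there are two $\mathfrak{gl}_N$-types. On the adjoint
type $D=1$, and $M=L$ by (\ref{cross}). On the trivial type $D=q^{-2N}$. There
$L$ and $M$ take constant values, because $U(N)$ is transitive on
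$S(\mathbb D)$, and Lemma \ref{trace} gives $M=q^{-2N}L$. The claim is proved.

For $x\in\cX$ put
$\lambda(x)=(m_1,m_2,\dots,0,\dots,0,\dots,-n_2,-n_1)\in\mathbb Z^N$. We show
by induction on $|\bm|$ that $\cH_x$ contains only the $\mathfrak{gl}_N$-type
$\lambda(x)$. This is clear for $\bm=\emptyset$. Suppose that it holds for
$x$, write $\lambda=\lambda(x)$, and add a box $p$ to row $i$ of $\bm$. Along
this edge $L$ is onto $\cH_{x+p}$, and $L\circ(D-q^{2(m_i-i+1)})=0$. So
$\cH_{x+p}$ contains only types $\lambda+e_{i'}$ with
$\lambda_{i'}-i'=m_i-i$.

If $x+p\in\cX$, then $\lambda_i=m_i$, and hence $i'=i$. If $x+p\notin\cX$,
then $m_i=0$, while $\lambda_{i'}>0$ for $i'<i$ and $\lambda_{i'}<0$ for
$i'\ge i$. No $i'$ is possible, so $\cH_{x+p}=0$.

This argument applies wherever the edge formulas are known. For bidiagrams
with at most $\ell_0$ boxes it proves (i). After that it applies to all of
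$\cX$, and it proves (ii), since $\lambda(x)$ determines $x$. \eop

\end{document}
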